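\documentclass[11pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\supp}{supp}
\newcommand{\Zz}{\mathbb{Z}}
\newcommand{\Rr}{\mathbb{R}}
\newcommand{\Ee}{\mathbb{E}}
\newcommand{\mfg}{\mathfrak{g}}
\newcommand{\mfl}{\mathfrak{l}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bash}{\backslash}
\newcommand{\mods}[1]{\,(\mathrm{mod}\,{#1})}

\numberwithin{equation}{section}

\begin{document}

\title{Unipotent mixing via zero entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

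\begin{abstract}
We give a short proof of the theorem of Blomer and Michel on pairs of discrete
low-lying horocycles. It combines the Mozes--Shah theorem with Hoeffding's
inequality and requires no information on Hecke eigenvalues.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main results}

Let $X=\SL_2(\Zz)\bash\mathbb{H}$ be the modular curve and $\mu_X$ its hyperbolic
probability measure. Sarnak \cite{Sa1} proved that the closed horocycle $x+i/T$,
$0\leq x\leq 1$, tends to $\mu_X$ in distribution as $T\to\infty$. The $q$ points
$(a+i)/q$ do the same as $q\to\infty$. The unipotent mixing problem asks whether
such a point becomes independent of the point obtained from it on multiplying $a$
by a unit $b$ modulo $q$. The answer is governed by the quantity
$$s(q;b)=\min\big\{(n_1^2+n_2^2)^{1/2}\mid (n_1,n_2)\in\Zz^2\setminus\{(0,0)\},\
n_1+bn_2\equiv 0\mods q\big\}.$$

\begin{theorem}\label{main1}
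Along any sequence of pairs $(q,b)$ with $b\in(\Zz/q\Zz)^\times$ and
$s(q;b)\to\infty$, the points
$$\Big(\frac{a+i}{q},\frac{ab+i}{q}\Big),\qquad a\mods q,$$
equidistribute in $X\times X$ with respect to $\mu_X\otimes\mu_X$.
\end{theorem}

For prime $q$ this is the main theorem of Blomer and Michel
\cite[Theorem 1.1]{BM}, and the extension to all $q$ is due to Assing \cite{As}.
Our purpose is to give a much shorter proof, in which the factorization of $q$
plays no role. An induction extends the argument to any number of factors.

\begin{theorem}\label{main2}
Fix $d\geq 2$, and let $b_1,\ldots,b_d\in(\Zz/q\Zz)^\times$ vary with $q$ in such a
way that $s(q;b_jb_l^{-1})\to\infty$ whenever $j\neq l$. Then the points
$((ab_j+i)/q)_{1\leq j\leq d}$, $a\mods q$, equidistribute in $X^d$.
\end{theorem}

This was known for prime $q$ \cite[Corollary 1.2]{BM}, and more generally for $q$
coprime to $37\cdot 53$ \cite{As}. The method applies to continuous horocycles as
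well. We write $\|\cdot\|$ for the distance to the nearest integer.

\begin{theorem}\label{main3}
Fix a bounded interval $I$ of positive length. Let $T\to\infty$, and let $y\geq 1$
vary with $T$ in such a way that $T\|my\|\to\infty$ for each fixed integer
$m\geq1$. Then the points $(x+i/T,\,xy+i/T)$, $x\in I$, equidistribute in
$X\times X$.
\end{theorem}

This contains \cite[Theorem 1.3]{BM}.\footnote{We normalize the horocycles as in
\cite[Theorem 4.2]{BM}; cf.\ the footnote in \cite{Bu}.} The assumption there is
that $y=a/q+O(1/qQ)$ with $(a,q)=1$, $q\leq Q=T^{0.99}$ and $q\to\infty$, and it
gives eventually $T\|my\|\geq T/2q\geq T^{0.01}/2$.

\medskip

The proofs in \cite{BM} and \cite{As} lift the problem to an $S$-arithmetic
quotient and apply the joinings theorem of Einsiedler and Lindenstrauss \cite{EL}.
The diagonal joinings are then ruled out by estimating the Weyl sums of a specially
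chosen dihedral Maa{\ss} form. This takes the spectral theory of shifted
convolution sums when $s(q;b)$ is small, and a sieve when it is large. For
continuous horocycles and fixed irrational $y$, a direct route through Ratner's
theory is known \cite{Ma,Bu}, since in that case the pairs lie on a unipotent orbit.
Burrin \cite{Bu} asked for a purely dynamical argument in the discrete case, where
no such orbit is apparent. The present note supplies one.

\begin{remark}
Apart from textbook facts, we use Sarnak's theorem and the theorem of Mozes and
Shah \cite{MS} on limits of ergodic measures for unipotent flows, the latter only
for powers of $\SL_2(\Rr)$. It depends on Ratner's measure classification
\cite{Ra2}, which is also one of the ingredients of \cite{EL}. Like the theorems of
\cite{BM} quoted above, our results come without a rate of convergence. We do not
recover the quantitative bounds for cuspidal Weyl sums that \cite{BM} obtains under
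the Ramanujan--Petersson conjecture.
\end{remark}

\begin{remark}
The problem is modelled on the mixing conjecture of Michel and Venkatesh for CM
points, for which we refer to Khayutin \cite{Kh} and to the recent preprint of Kim
\cite{Ki}. There the shift comes from a class group, and our method does not apply.
\end{remark}

\subsection{Principle of the proof}

We look at the effect of the substitution $a\mapsto a+k$, for $1\leq k\leq K$ with
$K$ large but fixed. The first point moves by $k$ steps of the horocycle flow.
Nearby orbits of this flow separate at polynomial speed, so up to a small error a
test function can display only $K^{O(1)}$ patterns along these $K$ steps.

The second point jumps along its closed horocycle by $kb/q$. We shall see that the
$K$ points obtained in this way are asymptotically independent. The reason why this
is easier than Theorem \ref{main1} is that they differ by \emph{translations}
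rather than by a dilation: the $K$-tuple lies on a periodic orbit of the diagonal
horocycle flow, to which the Mozes--Shah theorem applies.

Finally, $K$ bounded independent variables of mean zero correlate with a given
pattern only with exponentially small probability. With high probability they
therefore correlate with none of our $K^{O(1)}$ patterns, and the Weyl sum is small.

The last step is a finite form of Furstenberg's theorem \cite{Fu} that independent
processes are disjoint from processes of entropy zero. We have borrowed it from the
proof that Chowla's conjecture implies Sarnak's conjecture on the M\"obius function
\cite{Sa2}, in the version given by Tao \cite{Ta}. The joint equidistribution of
\emph{fixed} translates of a piece of a closed horocycle is due to Str\"ombergsson
\cite[Theorem 4]{St}; we need translates that vary with the height. Entropy
arguments of another kind were applied to rational points on horocycles in
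\cite{ELS}.

\subsection{Notation}

Let $G=\SL_2(\Rr)$, $\Gamma=\SL_2(\Zz)$, and let $\mu$ be the invariant probability
measure on $Y=\Gamma\bash G$. We put
$$u(x)=\begin{pmatrix}1&x\\0&1\end{pmatrix},\qquad
D_T=\begin{pmatrix}T^{-1/2}&0\\0&T^{1/2}\end{pmatrix},\qquad
p_T(x)=\Gamma u(x)D_T\in Y.$$
Then $p_T$ has period $1$, and
\begin{equation}\label{flow}
p_T(x)u(t)=p_T(x+t/T).
\end{equation}
The projection $Y\to X$ sends $p_T(x)$ to $x+i/T$ and $\mu$ to $\mu_X$, so it is
enough to prove the three theorems for these lifts. On powers of $Y$ we let $u(t)$
act diagonally, and equidistribution refers to the corresponding power of $\mu$.

The parameters $q,b,T,\alpha,\ldots$ depend on an index $n\to\infty$, which we
mostly suppress, and \emph{fixed} means independent of $n$. We call $\alpha\in\Rr$
\emph{minor} (at scale $T$) if
$$T\|m\alpha\|\to\infty\quad\text{for each fixed integer } m\geq1.$$
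Since $\|mk\alpha\|\leq M\|mk\alpha/M\|$, this property is preserved under
multiplication by a fixed non-zero rational number $k/M$. In the discrete case the
scale is always $T=q$. Choosing $n_2=m$ in the definition of $s(q;b)$ gives
$s(q;b)\leq m+q\|mb/q\|$, whence
\begin{equation}\label{minor}
s(q;b)\to\infty\quad\Longrightarrow\quad q\to\infty\text{ and } b/q\text{ is minor}.
\end{equation}

\section{Application of the theorem of Mozes--Shah}

This section establishes the independence of translates of a low-lying horocycle.

\begin{prop}\label{indep}
Fix $K\geq1$. Let $T\to\infty$, and let $\alpha_1,\ldots,\alpha_K\in\Rr$ be such
that $\alpha_j-\alpha_k$ is minor for $j\neq k$. Then
$$\big(p_T(x+\alpha_1),\ldots,p_T(x+\alpha_K)\big)$$
equidistributes in $Y^K$ if $x$ is chosen uniformly from
\begin{itemize}
\item[(a)] the interval $[0,1]$; or
\item[(b)] the points $a/q$, $a\mods q$, where $T=q$ is an integer; or
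\item[(c)] an interval of length at least $c$, where $c>0$ is fixed.
\end{itemize}
\end{prop}

The case $K=1$ of (a) is Sarnak's theorem \cite{Sa1}. To go further we quote the
following special case of \cite[Theorem 1.1]{MS}, written for right actions.

\begin{theorem}[Mozes--Shah]\label{MS}
Let $\sigma_n$ be the invariant probability measures on a sequence of periodic
orbits in $Y^K$ of a one-parameter unipotent subgroup of $G^K$. Suppose that
$\sigma_n$ converges weakly to a probability measure $\sigma$, and let $L$ be the
closed subgroup of all elements of $G^K$ preserving $\sigma$. Then $\supp\sigma$ is
a single $L$-orbit, and there are $g_n\to1$ in $G^K$ such that
$\supp\sigma_n\subseteq(\supp\sigma)g_n$ for all large $n$.
\end{theorem}

\subsection{Closed horocycles}

For the \textbf{proof of Proposition \ref{indep}(a)}, let $\sigma_n$ be the
distribution of the $K$-tuple. By \eqref{flow} it is the invariant probability
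measure on a periodic orbit of $u(t)$. Its marginals tend to $\mu$ by Sarnak's
theorem, so the sequence is tight. We may thus assume that $\sigma_n$ tends to a
probability measure $\sigma$, and we have to show that the group $L$ of Theorem
\ref{MS} is $G^K$.

Let $\mfg=\mathfrak{sl}_2(\Rr)$ and let $\mfl\subseteq\mfg^K$ be the Lie algebra of
$L$. For any set $J$ of coordinates,
\begin{equation}\label{onto}
\text{if $\sigma$ projects to $\mu^{\otimes J}$ on $Y^J$, then $\mfl$ projects onto
$\mfg^J$,}
\end{equation}
because otherwise the image in $Y^J$ of the $L$-orbit $\supp\sigma$ would be a null
set, by Sard's theorem. In particular $\mfl$ projects onto each factor.

\medskip

1) Let $K=2$. After shifting $x$ we may assume that
$(\alpha_1,\alpha_2)=(0,\alpha)$ with $\alpha$ minor. Suppose that
$\mfl\neq\mfg^2$. As $\mfg$ is simple, Goursat's lemma shows that $\mfl$ is the
graph of an automorphism of $\mfg$. Hence the identity component of $L$ is
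$$L^\circ=\{(g,h^{-1}gh)\mid g\in G\}$$
for some $h\in\GL_2(\Rr)$ of determinant $\pm1$. (This is the situation familiar
from Ratner's description \cite{Ra1} of the joinings of horocycle flows.) The
$L^\circ$-orbits in $\supp\sigma$ are countable in number and are permuted
transitively by $L$. They therefore have the same positive measure, and there are
only finitely many. Each has the form
$$\{(\Gamma g,\Gamma\delta gh)\mid g\in G\}\simeq
(\Gamma\cap\delta^{-1}\Gamma\delta)\bash G$$
with $\delta\in Gh^{-1}$. Since it carries a finite non-zero invariant measure,
$\Gamma\cap\delta^{-1}\Gamma\delta$ has finite index in $\Gamma$. Choose one
$\delta$ for each orbit. Let $\Delta$ be the union of the double cosets
$\Gamma\delta\Gamma$, and let $m<\infty$ be the index of a normal subgroup of
$\Gamma$ contained in all the groups $\Gamma\cap\delta^{-1}\Gamma\delta$. Then
$\Delta$ is a fixed countable set, $m$ is a fixed integer, and
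\begin{gather}
(\Gamma g,\Gamma g')\in\supp\sigma\quad\Longrightarrow\quad g'h^{-1}g^{-1}\in\Delta,
\label{support}\\
\delta\gamma^m\delta^{-1}\in\Gamma\quad\text{for all }\delta\in\Delta,\
\gamma\in\Gamma.\label{comm}
\end{gather}

Now let $n$ be large, and write $g_n=(g_n',g_n'')$ and
$w_n=(g_n'')^{-1}h^{-1}g_n'$, so that $w_n\to h^{-1}$. By Theorem \ref{MS} the point
$(p_T(x),p_T(x+\alpha))g_n^{-1}$ lies in $\supp\sigma$ for all $x\in\Rr$, and
\eqref{support} gives
$$u(x)\delta_nu(-x)\in\Delta,\qquad\text{where }\delta_n=u(\alpha)D_Tw_nD_T^{-1}.$$
A continuous curve in a countable set is constant. So $\delta_n\in\Delta$ commutes
with all $u(x)$, and having determinant $\pm1$ it equals $\pm u(r)$ for some
$r=r_n\in\Rr$. On the one hand it follows that $w_n=\pm u(T(r-\alpha))$, so that
$T|r-\alpha|$ is bounded. On the other hand, for
$\gamma=\left(\begin{smallmatrix}1&0\\1&1\end{smallmatrix}\right)$ the upper left
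entry of $\delta_n\gamma^m\delta_n^{-1}$ is $1+mr$, so that $mr\in\Zz$ by
\eqref{comm}. Thus $T\|m\alpha\|$ is bounded, which is impossible as $\alpha$ is
minor.

\medskip

2) Let $K\geq3$. By the previous case and \eqref{onto}, $\mfl$ projects onto every
pair of factors, and we finish with the usual commutator argument. Fix $j$. For
each $k\neq j$ the ideal $\mfl_k=\{Z\in\mfl\mid Z_k=0\}$ of $\mfl$ projects onto
the $j$-th factor. Since $[\mfg,\mfg]=\mfg$, so does the iterated bracket of these
$K-1$ ideals. This bracket is contained in every $\mfl_k$ with $k\neq j$, so it
equals the $j$-th factor. Hence $\mfl=\mfg^K$. \qed

\subsection{Rational points and segments}

Parts (b) and (c) follow from (a) by a standard ergodicity argument. The horocycle
flow is mixing, so $u(1)$ acts ergodically on $(Y^K,\mu^{\otimes K})$. By
Birkhoff's theorem the Borel set
$$\mathcal{G}=\Big\{z\in Y^K\ \Big|\ \frac1N\sum_{j=1}^{N}F(zu(j))\to
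\int F\,d\mu^{\otimes K}\text{ for all }F\in C_c(Y^K)\Big\}$$
has full measure. Replacing $F$ by its translates shows that
$\mathcal{G}u(t)=\mathcal{G}$ for all $t\in\Rr$.

Let $\tau_n$ be the distribution of the $K$-tuple in (b) or (c), and let $\tau$ be
a weak-$\star$ limit point, a priori of mass at most $1$. It is enough to check
that $\tau$ is $u(1)$-invariant and that $\tau(\mathcal{G})=1$. Indeed, integrating
the averages above against $\tau$ then gives $\tau=\mu^{\otimes K}$ by dominated
convergence.

In case (b), it follows from \eqref{flow} that $\tau_n$ is $u(1)$-invariant and
that the average of its translates by $u(t)$, $0\leq t\leq1$, is $\sigma_n$. In the
limit, $\tau$ is $u(1)$-invariant and the average of its translates is
$\mu^{\otimes K}$. Consequently
$$1=\mu^{\otimes K}(\mathcal{G})=\int_0^1\tau(\mathcal{G}u(-t))\,dt
=\tau(\mathcal{G}).$$

In case (c) we have $\tau_n\leq(1+1/c)\sigma_n$. So $\tau$ is a probability measure
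with $\tau\leq(1+1/c)\mu^{\otimes K}$, and again $\tau(\mathcal{G})=1$. It is
$u(1)$-invariant because $u(1)$ shifts the interval only by $1/T$. This completes
the proof of Proposition \ref{indep}. \qed

\section{Application of a large deviation bound}

We need two elementary lemmas; for Theorem \ref{main1} the case $\nu=1$ suffices.
Distances between vectors or matrices are taken in the maximum norm. The first
lemma is the well-known reason why the horocycle flow has entropy zero.

\begin{lemma}\label{patterns}
Let $\nu\geq1$ and $\eps>0$, let $\Omega\subseteq G^\nu$ be compact, and let
$f:Y^\nu\to[-1,1]$ be continuous with compact support. For every $N\geq1$ there is
a set $V\subseteq[-1,1]^N$ with $|V|\ll_{f,\Omega,\eps}N^{8\nu}$ such that each of
the vectors
$$\big(f(\Gamma^\nu gu(k))\big)_{1\leq k\leq N},\qquad g\in\Omega,$$
lies within $\eps$ of $V$.
\end{lemma}

\textbf{Proof.} By uniform continuity there is $\eta>0$ such that
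$|f(zw)-f(z)|\leq\eps$ for all $z\in Y^\nu$ and all $w\in G^\nu$ within $\eta$ of
the identity. If $g,g'\in\Omega$ are at distance at most $\rho$ and
$1\leq k\leq N$, then
$$(gu(k))^{-1}g'u(k)=1+u(-k)g^{-1}(g'-g)u(k)=1+O_\Omega(\rho N^2).$$
Take for $\rho$ a sufficiently small constant multiple of $\eta N^{-2}$, and cut
$\Omega\subseteq\Rr^{4\nu}$ into $O(N^{8\nu})$ pieces of diameter at most $\rho$.
The vectors attached to one point from each piece form a suitable set $V$. \qed

\begin{lemma}\label{disjoint}
Fix $K,\nu\geq1$, $0<\eps<1$, a finite set $V\subseteq[-1,1]^K$ and a continuous
function $f:Y^\nu\to[-1,1]$ of integral zero. Let $(v,\xi)$ be a sequence of random
variables with values in $[-1,1]^K\times(Y^\nu)^K$. Suppose that $\xi$
equidistributes, and that eventually $v$ lies within $\eps$ of $V$ with probability
at least $1-\eps$. Then
$$\limsup_{n\to\infty}\Big|\Ee\,\frac1K\sum_{k=1}^Kv_kf(\xi_k)\Big|
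\leq3\eps+2|V|\exp(-\eps^2K/2).$$
\end{lemma}

Note that nothing is assumed about the joint distribution of $v$ and $\xi$.

\medskip

\textbf{Proof.} The function
$$\Phi(z_1,\ldots,z_K)=\max_{w\in V}\Big|\frac1K\sum_{k=1}^Kw_kf(z_k)\Big|$$
on $(Y^\nu)^K$ is continuous and bounded by $1$. The expectation in question is
eventually at most $2\eps+\Ee\,\Phi(\xi)$ in absolute value, and $\Ee\,\Phi(\xi)$
tends to the integral of $\Phi$ against the product measure. Under this measure,
for a given $w$, the variables $w_kf(z_k)$ are independent, have mean zero and lie
in $[-1,1]$. By Hoeffding's inequality \cite[Theorem 2]{Ho}, their average exceeds
$\eps$ in absolute value with probability at most $2\exp(-\eps^2K/2)$. Summing over
$w\in V$, we find that the integral of $\Phi$ is at most
$\eps+2|V|\exp(-\eps^2K/2)$. \qed

\section{Joint equidistribution}

\subsection{The discrete case}\label{discrete}

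We come to the \textbf{proof of Theorem \ref{main1}}. Put $z_a=p_q(a/q)$, so that
$z_{a+k}=z_au(k)$. The points $z_a$ equidistribute in $Y$ by Proposition
\ref{indep}(b) with $K=1$. Products of functions in $C_c(Y)$ span a dense subspace
of $C_0(Y\times Y)$, and we may subtract from the second function its mean. It
therefore suffices to prove that
$$\mathcal{W}=\frac1q\sum_{a\mods q}f_1(z_a)f_2(z_{ab})\longrightarrow0$$
for fixed continuous $f_1,f_2:Y\to[-1,1]$, where $f_1$ has compact support and
$f_2$ has integral zero.

Fix $0<\eps<1$ and a compact set $\Omega\subseteq G$ whose image in $Y$ contains an
open set of measure greater than $1-\eps$. Then fix $K\geq1$. Replacing $a$ by
$a+k$ and averaging over $k$, we obtain
$$\mathcal{W}=\frac1q\sum_{a\mods q}\frac1K\sum_{k=1}^K
f_1(z_au(k))\,f_2(z_{ab+kb}).$$
We regard $a$ as a uniform random variable and put $v_k=f_1(z_au(k))$ and
$\xi_k=z_{ab+kb}$.

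Eventually $z_a$ lies in the image of $\Omega$ with probability at least $1-\eps$.
When it does, $v$ is within $\eps$ of the set $V$ of size $O(K^8)$ provided by
Lemma \ref{patterns}. Moreover $ab$ is uniform modulo $q$, and by \eqref{minor} the
numbers $\alpha_k=kb/q$ have minor differences. So $\xi$ equidistributes in $Y^K$
by Proposition \ref{indep}(b). Lemma \ref{disjoint} now yields
$$\limsup_{n\to\infty}|\mathcal{W}|\leq3\eps+
O_{f_1,\Omega,\eps}\big(K^8\exp(-\eps^2K/2)\big).$$
Letting first $K\to\infty$ and then $\eps\to0$ proves the theorem. \qed

\subsection{More than two factors}

Theorem \ref{main2} is the case of the next statement in which all blocks are
singletons and all $c_j$ vanish.

\begin{prop}
Fix $d\geq1$ and a partition of $\{1,\ldots,d\}$ into blocks. Let $q\to\infty$,
$b_j\in(\Zz/q\Zz)^\times$ and $c_j\in\Zz/q\Zz$. Suppose that
\begin{itemize}
\item[--] $b_j=b_l$ and $(c_j-c_l)/q$ is minor, if $j\neq l$ lie in the same block;
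\item[--] $s(q;b_jb_l^{-1})\to\infty$, if $j$ and $l$ lie in different blocks.
\end{itemize}
Then the points $(z_{ab_j+c_j})_{1\leq j\leq d}$, $a\mods q$, equidistribute in
$Y^d$.
\end{prop}

\textbf{Proof.} We use induction on the number of blocks, for all $d$ at once. One
block is covered by Proposition \ref{indep}(b). Otherwise let $\{1,\ldots,\nu\}$ be
the first block. Replacing $a$ by $ab_1^{-1}$, we may assume that
$b_1=\cdots=b_\nu=1$, and then $b_j/q$ is minor for $j>\nu$. Write the point as
$(A_a,B_a)\in Y^\nu\times Y^{d-\nu}$. Then $A_a$ equidistributes, and
$A_{a+k}=A_au(k)$.

For $k\in\Zz$ and $j,l>\nu$ in the same block (possibly $j=l$), put
$$\alpha_{j,l,k}=(c_j-c_l+kb_j)/q.$$
It suffices to prove equidistribution along some subsequence of any given
subsequence. By a diagonal argument we may thus assume that each of the countably
many sequences $q\|m\alpha_{j,l,k}\|$, $m\geq1$, is bounded or tends to infinity.
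If $q\|m\alpha_{j,l,k}\|$ and $q\|m'\alpha_{j,l,k'}\|$ are both bounded, then so is
$q\|mm'(k-k')b_j/q\|$, which forces $k=k'$. For each pair $(j,l)$, therefore,
$\alpha_{j,l,k}$ is minor for all $k$ with at most one exception. Fix an integer
$M\geq1$ exceeding the absolute values of all the exceptions.

For fixed $K$, the linear forms $ab_j+(c_j+kMb_j)$ with $j>\nu$ and $1\leq k\leq K$,
grouped according to the block of $j$, satisfy the hypotheses of the proposition
with one block fewer. Hence $(B_{a+kM})_{1\leq k\leq K}$ equidistributes in
$(Y^{d-\nu})^K$. Now take $f_1$ on $Y^\nu$, $f_2$ on $Y^{d-\nu}$ and
$\Omega\subseteq G^\nu$ as in Section \ref{discrete}, and average over the
substitutions $a\mapsto a+kM$. We apply Lemma \ref{disjoint} with
$v_k=f_1(A_au(kM))$ and $\xi_k=B_{a+kM}$, obtaining $V$ from Lemma \ref{patterns}
with $N=KM$ by keeping every $M$-th coordinate. This gives
$$\limsup_{n\to\infty}\Big|\frac1q\sum_{a\mods q}f_1(A_a)f_2(B_a)\Big|
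\leq3\eps+O_{f_1,\Omega,\eps}\big((KM)^{8\nu}\exp(-\eps^2K/2)\big),$$
and we let $K\to\infty$ and then $\eps\to0$. \qed

\subsection{The continuous case}

In the \textbf{proof of Theorem \ref{main3}}, rational translations take the place
of the horocycle flow. Let $I=[x_0,x_0+\ell]$, and let $f_1,f_2,\eps,\Omega$ be as
in Section \ref{discrete}. The points $p_T(x)$, $x\in I$, equidistribute by
Proposition \ref{indep}(c), so we need to show that the average $\mathcal{R}$ of
$f_1(p_T(x))f_2(p_T(xy))$ over $I$ tends to zero.

Fix a large integer $M$, put $K=\lfloor M\ell\rfloor$, and let $x$ be uniform in
$[x_0-1/M,x_0]$. Cutting $I$ into intervals of length $1/M$, we get
$$\mathcal{R}=\Ee\,\frac1K\sum_{k=1}^Kv_kf_2(\xi_k)+O\Big(\frac1K\Big),\qquad
v_k=f_1\Big(p_T\Big(x+\frac kM\Big)\Big),\quad
\xi_k=p_T\Big(xy+\frac{ky}M\Big).$$
The numbers $ky/M$ have minor differences, and $xy$ is uniform in an interval of
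length at least $1/M$. So $\xi$ equidistributes by Proposition \ref{indep}(c).

By the same result, eventually we have with probability at least $1-\eps$ that
$u(x)D_T=\gamma g$ for some $\gamma\in\Gamma$ and $g\in\Omega$. In this event
$v_k=f_1(\Gamma u(k/M)\gamma g)$. The vector $v$ depends on $\gamma$ only modulo
$M^2$, because $u(k/M)\gamma_0u(-k/M)\in\Gamma$ for all $\gamma_0\in\Gamma$ with
$\gamma_0\equiv1\mods{M^2}$. By the uniform continuity of $f_1$, we can cut
$\Omega$ into $O_{f_1,\Omega,\eps}(1)$ pieces such that $v$ changes by at most
$\eps$ as $g$ varies in one piece. Hence $v$ lies within $\eps$ of a fixed set of
$O(M^8)$ vectors, and Lemma \ref{disjoint} gives
$$\limsup_{n\to\infty}|\mathcal{R}|\leq3\eps+
O_{f_1,\Omega,\eps}\big(K^{-1}+M^8\exp(-\eps^2K/2)\big).$$
It remains to let $M\to\infty$ and then $\eps\to0$. \qed

\end{document}
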